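\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof that Artin groups of large type are\\
shortlex automatic with regular geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holt and Rees proved that an Artin group of large type, with its standard
generators, is shortlex automatic and has the falsification by fellow traveller
property. We give a short self-contained proof with the same constant. We build
the Cayley graph one sphere at a time, which shows that cosets of two-generator
standard subgroups have gates. It follows that a minimal non-geodesic word has
exactly one geodesic representative, and stays close to it. Both properties are
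quick consequences of this fact.
\end{abstract}

\section{Introduction}

Let $X$ be a finite set. For distinct $a,b\in X$ choose
$m_{ab}=m_{ba}\in\{3,4,\dots,\infty\}$. These data define the \emph{Artin group
of large type}
\[
G=\bigl\langle X \bigm| \underbrace{aba\cdots}_{m_{ab}}
=\underbrace{bab\cdots}_{m_{ab}} \text{ whenever } m_{ab}<\infty\bigr\rangle .
\]
We assume $|X|\ge2$, the other cases being trivial. Put $A=X\cup X^{-1}$. Let
$\mu$ be the largest finite $m_{ab}$, or $1$ if there is none.

For a word $w$ over $A$, let $w(i)$ be its prefix of length $i$, with $w(i)=w$
for $i>|w|$. Words $w,w'$ \emph{$K$-fellow travel} if $\dist(w(i),w'(i))\le K$
in the Cayley graph for all $i$. Given a total order on $A$, the
\emph{shortlex} order compares words first by length and then
lexicographically.

\begin{main}[Holt and Rees {\cite[Theorems 3.2 and 4.1]{HR}}]
Fix any total order on $A$, and let $L$ be the set of shortlex least
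representatives of the elements of $G$.
\begin{enumerate}
\item[\rm(A)] Every non-geodesic word $2\mu$-fellow travels with a shorter word
for the same element. Thus $G$ has the falsification by fellow traveller
property (FFTP). The set of all geodesic words is regular.
\item[\rm(B)] $L$ is regular, and words of $L$ that represent adjacent elements
$2\mu$-fellow travel. Thus $G$ is shortlex automatic.
\item[\rm(C)] $L$ is the set of critically reduced words, as defined in
Section~\ref{sec:critical}.
\end{enumerate}
\end{main}

\paragraph{Previous work.}
Appel and Schupp \cite{AS} studied these groups by small cancellation theory.
Mairesse and Math\'eus \cite{MM} described the geodesics when $|X|=2$. Peifer
\cite{Pe} proved biautomaticity when all $m_{ab}\ge4$. Huang and Osajda
\cite{HO} proved that all groups of large type are systolic, hence biautomatic,
but this does not give the statements above about the standard generators.

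To my knowledge, the only proof of the Main Theorem is that of \cite{HR},
extended in \cite{HR2} to a larger class of groups. It defines a reduction map
using sequences of rewriting moves, and checks that the map is well defined on
$G$. This requires an analysis of how leftward and rightward sequences interact
with each other, with free cancellation and with the defining relations. A
further analysis of the reduction process then gives FFTP. The rewriting method
has since been extended to solve the word problem in other Artin groups
\cite{BCM,BCHMR}.

\paragraph{What is new.}
The contribution is the proof, which has three steps.
\begin{enumerate}
\item Every coset of a subgroup $\langle a,b\rangle$ contains an element $r$
with $\ell(rh)=\ell(r)+\ell(h)$ for all $h\in\langle a,b\rangle$, where $\ell$
is word length (Theorem~\ref{thm:gate}). We construct a graph with this
property and observe that it is the Cayley graph. The construction has just one
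possible obstruction, and the short Lemma~\ref{lem:exit} removes it. This
replaces the verification of the rewriting system.
\item A minimal non-geodesic word has a \emph{unique} geodesic representative,
and the two words bound a ladder of two-generator cells
(Theorem~\ref{thm:ladder}). This is a single induction.
\item The ladder gives (A), and uniqueness gives (B) for all orders at once.
The order on $A$ plays no part before this step.
\end{enumerate}
Rewriting moves are not used for (A) or (B), and (C) is read off from the ladder
at the end. The only results assumed are the normal form theorem for free
products and the closure properties of regular languages. In particular we
prove the criterion of \cite{MM}, which \cite{HR} quotes.

\paragraph{Borrowed ideas.}
Step 1 is modelled on Ronan's construction of buildings with no spherical
residues of rank three \cite{Ro}, and it ends with van der Waerden's trick of
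letting the group act on a candidate for itself. Counting syllables goes back
to \cite{AS}. Identity~\eqref{eq:slide} below is the one behind the moves of
\cite{HR}, and our ladders are a geometric form of their critical sequences.
Facts about standard subgroups related to step 1 were deduced from the
Holt--Rees theory in \cite{CHR}. The passage from fellow travelling to
regularity is standard \cite{E,NS}.

\paragraph{Terminology.}
Elements of $A$ are \emph{letters}, and $a^{\pm1}$ has \emph{name} $a$. A
\emph{syllable} of a word is a maximal nonempty subword whose letters have the
same name. We let a word stand also for the element it represents and for the
path it labels, and we write $\equiv$ for equality in the group. Let $H_{ab}$
be the abstract Artin group on $a,b$ with parameter $m_{ab}$, and let
$\ell_{ab}$ be its word length. We do not assume that $H_{ab}$ embeds in $G$.

The following notions apply in $G$ and in each $H_{ab}$. All relators have even
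length, so multiplication by a letter changes word length by exactly $1$.
\begin{itemize}
\item A letter $x$ is a \emph{descent} of $g$ if some geodesic for $g$ ends in
$x$, that is, if $\ell(gx^{-1})<\ell(g)$.
\item A geodesic is \emph{rigid} if it is the only geodesic for its element.
Equivalently, each of its nonempty prefixes has only one descent.
\item A \emph{detour} is a non-geodesic word whose proper subwords are all
geodesic. So it is a non-geodesic word $zux$, with $z,x\in A$, such that $zu$
and $ux$ are geodesic. A geodesic for the same element is a \emph{shortcut} of
the detour, and has length $|u|$.
\end{itemize}

\section{Two generators}

In this section we work in $H=H_{ab}$ and write $m=m_{ab}$. A \emph{positive
alternating} word has the form $aba\cdots$ or $bab\cdots$, and a \emph{negative
alternating} word is the inverse of one. Let $p(w)$ be the minimum of $m$ and
the greatest length of a positive alternating subword of $w$. Define $n(w)$
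likewise using negative alternating subwords.

Suppose $m<\infty$. The two positive alternating words of length $m$ are the
\emph{spellings} of an element $\Delta$. For every word $\xi$ we have
$\Delta\xi\equiv\delta(\xi)\Delta$, where $\delta$ exchanges $a$ and $b$ if $m$
is odd and is the identity if $m$ is even. Let $P$ be positive alternating and
$N$ negative alternating, with lengths between $1$ and $m$. Define $\bar P$ and
$\bar N$ by requiring that $\bar P^{-1}P$ and $\bar NN^{-1}$ be spellings of
$\Delta$. Then $P\equiv\bar P\Delta$ and $\Delta N\equiv\bar N$, so
\begin{equation}\label{eq:slide}
P\,\xi\,N\equiv\bar P\,\delta(\xi)\,\bar N,
\qquad |\bar P|=m-|P|,\quad |\bar N|=m-|N|.
\end{equation}
Words $N\xi P$ are treated in the same way, using the automorphism
$a\mapsto a^{-1}$, $b\mapsto b^{-1}$.

\begin{lemma}[Mairesse and Math\'eus]\label{lem:MM}
A freely reduced word $w$ is geodesic in $H$ if and only if $p(w)+n(w)\le m$.
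It is rigid if $p(w)+n(w)<m$.
\end{lemma}

\begin{proof}
We may assume $m<\infty$. Write $p=p(w)$ and $n=n(w)$. If $p+n>m$, then $w$ has
a subword $P\xi N$ or $N\xi P$ with $|P|+|N|=m+1$ and $P,N$ nonempty, and
\eqref{eq:slide} shortens it.

Let $p+n\le m$. The total exponent sum $\sigma(w)$ depends only on the element
represented. If $p=m$ or $n=m$, then $|w|=|\sigma(w)|$ and $w$ is geodesic. So
assume $p,n<m$ and put $\theta=(m+p-n)/2$, so that $0<\theta<m$. Charge
$m-\theta$ for each positive letter and $\theta$ for each negative letter. Then
$w$ costs $\frac m2|w|+(\frac m2-\theta)\sigma(w)$. Hence, among words for one
element, cheaper means shorter.

The substitution $a\mapsto ts$, $b\mapsto st$ defines a homomorphism from $H$
to $\langle s,t\mid s^2,t^m\rangle$, since both spellings of $\Delta$ map to
$s^m$. Substitute in $w$, write $s$ for $s^{-1}$, and delete each $ss$. No $s$
remains between two consecutive letters $t^{\pm1}$ exactly when they come from
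$(ab)^{\pm1}$ or $(ba)^{\pm1}$. So the result is
\[
\hat w=s^{\varepsilon}\,t^{e_1}s\,t^{e_2}\cdots s\,t^{e_k}s^{\varepsilon'},
\qquad \varepsilon,\varepsilon'\in\{0,1\},
\]
where the $e_i$ are the signed lengths of the maximal alternating subwords of
$w$. This formula holds for any freely reduced word. It shows that the
substitution embeds the free group in $\mathbb Z/2*\mathbb Z$, so $\hat w$
determines $w$. Charge $m-\theta$ for $t$, $\theta$ for $t^{-1}$ and nothing for
$s$, so that $\hat w$ costs the same as $w$.

The Cayley graph of $\langle s,t\mid s^2,t^m\rangle$ is a tree of $m$-gons
joined by $s$-edges. As $0<|e_i|<m$, the path $\hat w$ is embedded. Any other
embedded path with the same ends is obtained by going the other way round some
of its $k$ polygons. Doing so at the $i$th polygon adds $m(\theta-e_i)$ to the
cost if $e_i>0$, and $m(m-\theta-|e_i|)$ if $e_i<0$. Since $-n\le e_i\le p$,
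the amount added is at least $m(m-p-n)/2\ge0$.

Now let $w'\equiv w$ be freely reduced. If $\hat w'$ is not embedded, cutting
out loops gives an embedded path, which is strictly cheaper because $\hat w'$
contains no $ss$. So $w'$ costs at least as much as $w$. If $p+n<m$, equality
forces $\hat w'=\hat w$, and hence $w'=w$.
\end{proof}

For $h\in H$, let $\|h\|$ be the least number of syllables in a word for $h$.

\begin{corollary}\label{cor:two}
\begin{enumerate}
\item[\rm(a)] For a letter $z$ and $j\ge1$, the word $z^jw$ is geodesic if and
only if $zw$ is. The same holds for $wz^j$ and $wz$.
\item[\rm(b)] If $h\in H$ has two distinct descents, then they have different
names, and $\|h\|\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Repeating the first or last letter does not affect $p$, $n$ or being freely
reduced. This gives (a). If a geodesic $w$ ends in $z$, then $wz$ is geodesic by
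(a), so $z^{-1}$ is not a descent of $w$. Finally, the words $a^ib^j$ and
$b^ja^i$ have $p+n\le2<m$, so they are rigid.
\end{proof}

The last sentence is where large type is needed. A \emph{cell} is a detour of
length greater than $2$ in one of the groups $H_{ab}$.

\begin{lemma}\label{lem:cell}
A cell $v=zux$ has exactly one shortcut $v^*$. Neither $u$ nor $v^*$ begins
with $z^{\pm1}$ or ends with $x^{\pm1}$. Every vertex of the path $v$ is within
$\mu$ of a vertex of the path $v^*$.
\end{lemma}

\begin{proof}
The word $v$ is freely reduced and not geodesic, so $m<\infty$ and
$p(v)+n(v)>m$. By minimality, $v$ is the whole of the non-geodesic subword
found at the start of the proof of Lemma~\ref{lem:MM}. By symmetry we may take
$v=P\xi N$, with $|P|+|N|=m+1$. The geodesic $zu$ contains $P$, so
$n(u)\le m-|P|$. Likewise $p(u)\le m-|N|$. Hence
\begin{equation}\label{eq:inside}
p(u)+n(u)<m,
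\end{equation}
and $u$ is rigid. The word $u$ does not begin with $z^{-1}$, as $v$ is freely
reduced. It does not begin with $z$, by Corollary~\ref{cor:two}(a), since $ux$
is geodesic and $zux$ is not. Similarly it does not end with $x^{\pm1}$.

Let $v^*=\bar P\delta(\xi)\bar N$, a shortcut of $v$. The words
$z^{-1}v^*\equiv ux$ and $v^*x^{-1}\equiv zu$ have length $|u|+1$, so they are
geodesic, while $z^{-1}v^*x^{-1}\equiv u$ is not. Thus $z^{-1}v^*x^{-1}$ is also
a cell, and what we proved about $u$ holds for $v^*$.

Vertices on $P$ or $N$ are within $m$ of a common endpoint of $v$ and $v^*$.
For a prefix $\eta$ of $\xi$, the vertex $P\eta\equiv\bar P\delta(\eta)\Delta$
is within $m$ of the vertex $\bar P\delta(\eta)$ of $v^*$.
\end{proof}

\section{Building the Cayley graph}

We consider graphs whose oriented edges are labelled by letters, with reverse
edges carrying inverse labels. For distinct $a,b\in X$, an \emph{$ab$-residue}
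is a connected component of the subgraph formed by all the vertices and the
edges named $a$ or $b$. Let $B_{ab}(k)$ be the subgraph of the Cayley graph of
$H_{ab}$ spanned by the elements of length at most $k$.

Let $q\in\{0,1,\dots,\infty\}$. A \emph{model of radius $q$} is a labelled
graph in which each vertex $g$ has an integer \emph{height} $\lambda(g)$, with
$0\le\lambda(g)\le q$, subject to the following condition.
\begin{quote}
For all $a\ne b$, each $ab$-residue has a vertex $r$, its \emph{gate}, and a
label-preserving isomorphism $g\mapsto g_{ab}$ onto $B_{ab}(q-\lambda(r))$ such
that $\lambda(g)=\lambda(r)+\ell_{ab}(g_{ab})$.
\end{quote}
The gate is the unique lowest vertex of the residue and maps to $1$, so the
isomorphism is unique.

A \emph{descent} of a vertex $g$ is the label of an edge arriving at $g$ from a
lower vertex. The descents of $g$ named $a$ or $b$ are exactly the descents of
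$g_{ab}$. By Corollary~\ref{cor:two}(b), distinct descents of $g$ have different
names. Let $g^a$ be the vertex reached from $g$ by going down edges named $a$
for as long as possible. For all $a\neq b$ we have:
\begin{enumerate}
\item[(F1)] $\|g_{ab}\|\ge1$ if and only if $g$ has a descent named $a$ or $b$.
\item[(F2)] If $g$ has descents named $a$ and $b$, then $\|g_{ab}\|\ge3$.
\item[(F3)] $g^a$ has no descent named $a$, and
$(g^a)_{ab}\in g_{ab}\langle a\rangle$. In particular
$\|(g^a)_{ab}\|\ge\|g_{ab}\|-1$.
\end{enumerate}

\begin{lemma}\label{lem:exit}
In a model, if $\|g_{ab}\|\ge2$, then every descent of $g$ is named $a$ or $b$.
\end{lemma}

\begin{proof}
Take a counterexample $(g,a,b)$ with $g$ as low as possible, so that $g$ has a
descent named $c\notin\{a,b\}$. By (F1) we may assume that $g$ also has a
descent named $a$. Then $\|g_{ac}\|\ge3$ by (F2), and $g^a$ is lower than $g$.
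By (F3), $\|(g^a)_{ac}\|\ge2$ and $\|(g^a)_{ab}\|\ge1$. By (F1) and (F3), $g^a$
has a descent named $b$. So $(g^a,a,c)$ is a lower counterexample.
\end{proof}

\begin{theorem}\label{thm:gate}
The Cayley graph of $G$, with height $\ell$, is a model of infinite radius.
\end{theorem}

\begin{proof}
We construct models $\Gamma_0\subset\Gamma_1\subset\cdots$, where $\Gamma_q$ has
radius $q$. We also construct a map $\pi$ from their vertices to $G$ such that
$\pi(g')=\pi(g)x$ whenever an edge labelled $x$ runs from $g$ to $g'$. Let
$\Gamma_0$ be one vertex $o$ of height $0$, with $\pi(o)=1$.

Suppose $\Gamma_q$ is given. A \emph{stub} is a pair $(g,x)$ of a vertex and a
letter such that no edge labelled $x$ leaves $g$. For any pair $\{a,b\}$
containing the name of $x$, this says that $g_{ab}x$ lies outside the ball
corresponding to the $ab$-residue of $g$. So $g$ has height $q$, and $x$ is a
descent of $g_{ab}x$.

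Call distinct stubs $(g,x)$ and $(g',y)$ \emph{partners} if, for some pair
$\{a,b\}$ containing the names of $x$ and $y$, the vertices $g,g'$ lie in one
$ab$-residue and $g_{ab}x=g'_{ab}y$. In that case $x$ and $y$ are distinct
descents of this element. So their names differ, and $\{a,b\}$ is exactly the
set of their names.

\emph{A stub has at most one partner.} Let $(g,x)$ be a stub with $x$ named
$a$. For each $b\neq a$ it has at most one partner with letter named $b$, since
$g_{ab}x$ has at most one descent named $b$. Suppose it has partners with
letters named $b$ and $c$, where $b\ne c$. Then $\|g_{ab}x\|\ge3$ and
$\|g_{ac}x\|\ge3$ by Corollary~\ref{cor:two}(b). Since $x\in\langle a\rangle$,
(F3) gives $\|(g^a)_{ab}\|\ge2$ and $\|(g^a)_{ac}\|\ge2$. The second inequality
gives $g^a$ a descent named $c$. With the first, this contradicts
Lemma~\ref{lem:exit}.

\emph{The next sphere.} Add one vertex of height $q+1$ for each pair of
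partners, and one for each stub without a partner. For each stub $(g,x)$, add
an edge labelled $x$ from $g$ to the corresponding new vertex, and let $\pi$
send that vertex to $\pi(g)x$. Partners give the same value, because
$\pi(g)x=\pi(r)g_{ab}x$ in $G$, where $r$ is the gate of their common residue.
This defines $\Gamma_{q+1}$.

To see that it is a model, fix $a\ne b$. In an old $ab$-residue isomorphic to
$B_{ab}(k)$, the stubs with letters named $a$ or $b$ correspond to the edges
from the sphere of radius $k$ in $H_{ab}$ to the sphere of radius $k+1$. These
are all the edges of $B_{ab}(k+1)$ outside $B_{ab}(k)$, as no edge joins
elements of equal length. By the definition of partners, two stubs with letters
named $a$ or $b$ receive the same new vertex exactly when they lie in the same
$ab$-residue and the corresponding edges in $H_{ab}$ have the same endpoint. So
the old residues remain disjoint, and each grows from $B_{ab}(k)$ to
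$B_{ab}(k+1)$ with the correct heights. Any other $ab$-residue is a single new
vertex, which is a copy of $B_{ab}(0)$ as required.

\emph{The union.} The graph $\Gamma=\bigcup_q\Gamma_q$ is a model of infinite
radius, so each $ab$-residue is a copy of the whole Cayley graph of $H_{ab}$.
Following edges therefore defines a right action of $G$ on the vertices, since
each defining relation holds within the relevant residues. Every vertex other
than $o$ has a descent, so $\Gamma$ is connected and the action is transitive.
It is free because $\pi(o\cdot\gamma)=\gamma$ for all $\gamma\in G$. Hence
$\Gamma$ is the Cayley graph of $G$. Height changes by $1$ along each edge, and
every vertex has a descending path to $o$, so $\lambda=\ell$.
\end{proof}

Thus $H_{ab}$ embeds in $G$, and each coset $gH_{ab}$ has a gate $r$ with
\begin{equation}\label{eq:gate}
\ell(rh)=\ell(r)+\ell_{ab}(h)\qquad(h\in H_{ab}).
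\end{equation}
The gate of $H_{ab}$ itself is $1$, so a word in $a^{\pm1},b^{\pm1}$ is geodesic
in $G$ if and only if it is geodesic in $H_{ab}$. Also, distinct letters
represent distinct elements of $G$.

\begin{corollary}\label{cor:exit}
Let $r$ be the gate of $rH_{ab}$, let $1\ne h\in H_{ab}$, and suppose that $rh$
has a descent named $c\notin\{a,b\}$. Then $h$ is a power of $a$ or of $b$. If
it is a power of $a$, then $r$ has a geodesic whose last two syllables are
named $a$ and $c$, in some order.
\end{corollary}

\begin{proof}
The first claim is Lemma~\ref{lem:exit}. If $h$ is a power of $a$, then $rh$ has
descents named $a$ and $c$. So $\|(rh)_{ac}\|\ge3$, and hence $\|r_{ac}\|\ge2$.
Take a geodesic for the gate of $rH_{ac}$, followed by a geodesic in $H_{ac}$
for $r_{ac}$.
\end{proof}

\section{Detours are ladders}

\begin{theorem}\label{thm:ladder}
Every detour $v$ in $G$ has exactly one shortcut $v^*$. For some $k\ge0$ there
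are cells $v_i=z_{i-1}u_iz_i^{-1}$ $(1\le i\le k)$, with consecutive cells on
different pairs of generators, such that
\[
v=z_0\,u_1\cdots u_k\,z_k^{-1},\qquad v^*=v_1^*\cdots v_k^*.
\]
In particular, every vertex of the path $v$ is within $\mu$ of a vertex of the
path $v^*$.
\end{theorem}
\[
\begin{CD}
\bullet @>{u_1}>> \bullet @>{u_2}>> \cdots @>{u_k}>> \bullet\\
@A{z_0}AA @A{z_1}AA @. @A{z_k}AA\\
\bullet @>>{v_1^*}> \bullet @>>{v_2^*}> \cdots @>>{v_k^*}> \bullet
\end{CD}
\]

\begin{proof}
The last assertion follows from the others by Lemma~\ref{lem:cell}. We use
induction on $|v|$. If $|v|=2$, then $v=z_0z_0^{-1}$ and we take $k=0$.

Let $|v|>2$, and let $yx$ be the last two letters of $v$. The geodesic obtained
by deleting $x$ has the distinct descents $y$ and $x^{-1}$, so their names form
a pair $\{a,b\}$. Write $v=wux$, where $w$ is nonempty and $u$ is a word in
$a^{\pm1},b^{\pm1}$ that is as long as possible. Then $u$ is nonempty. Let $r$
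be the gate of $wH_{ab}$. Either $w$ is a single letter named $a$ or $b$, and
then $r=1$, or $w$ ends in a letter named $c\notin\{a,b\}$. In both cases, using
Corollary~\ref{cor:exit} in the second,
\[
w\equiv rz^j
\]
for some $j\ge0$ and some letter $z$ named $a$ or $b$. Say $z$ is named $a$.

\emph{The word $zux$ is a cell.} Since $wu$ is geodesic and $wux$ is not,
\eqref{eq:gate} shows that $z^ju$ is geodesic and $z^jux$ is not. But $ux$ is
geodesic, so $j\ge1$. By Corollary~\ref{cor:two}(a), $zu$ is geodesic and $zux$
is not.

\emph{The word $wz^{-1}$ is a detour.} It is not geodesic, since $z$ is a
descent of the geodesic $w$. Let $w'$ be $w$ without its first letter. If
$w'z^{-1}$ were not geodesic, we would have
\[
\ell(w'ux)\le\ell(w'z^{-1})+\ell(zux)\le|w'|+|u|.
\]
This is impossible, because $w'ux$ is a proper subword of $v$.

\emph{The ladder.} By induction, $wz^{-1}$ has a ladder and a rigid shortcut
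$w_0\equiv rz^{j-1}$. Append the cell $zux$ to this ladder. If there is a
preceding cell, it contains the last letter of $w$, which is named $c$, so its
pair is not $\{a,b\}$. The word
\[
v^*=w_0\,(zux)^*
\]
represents $v$ and has length $|v|-2$, so it is a shortcut of the required
form. By Lemma~\ref{lem:cell}, $w_0$ does not end in $z$. As $w_0$ is rigid,
$z$ is not a descent of $rz^{j-1}$. Hence $j=1$, and $w_0$ is the only geodesic
for $r$.

\emph{The word $v^*$ is rigid.} The nonempty prefixes of $w_0$ have one descent
each. Any longer prefix of $v^*$ represents $rh$, where $h$ is a nonempty prefix
of $(zux)^*$. By Lemma~\ref{lem:cell}, $h$ is rigid in $H_{ab}$ and begins with
a letter named $b$. So $rh$ has only one descent named $a$ or $b$.

Suppose that $rh$ also has a descent named $d\notin\{a,b\}$. By
Corollary~\ref{cor:exit}, $h$ is a power of $b$, and the last two syllables of
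$w_0$ are named $b$ and $d$. In particular $r\ne1$, so $w$ ends in a letter
named $c$. Now Corollary~\ref{cor:exit}, applied to $w\equiv rz$, shows that the
same two syllables are named $a$ and $c$. This is impossible, since
$a\notin\{b,d\}$.
\end{proof}

\section{Proof of (A) and (B)}\label{sec:main}

We use a standard observation. Let $w,w'$ be geodesics starting at $1$, and
suppose that each vertex of $w$ is within $\mu$ of a vertex of $w'$. Then
\begin{equation}\label{eq:sync}
\dist(w(i),w'(i))\le2\mu\qquad(0\le i\le|w|).
\end{equation}
Indeed, if $\dist(w(i),w'(j))\le\mu$ with $j\le|w'|$, then comparing distances
from $1$ gives $|i-j|\le\mu$.

\paragraph{FFTP.}
A non-geodesic word has the form $\alpha v\beta$ with $v$ a detour. Compare it
with the shorter word $\alpha v^*\beta$. By Theorem~\ref{thm:ladder} we may
apply \eqref{eq:sync} to $v$ without its last letter and to $v^*$. So the two
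paths are within $2\mu$ of each other before time $|\alpha v|$. From then on
both are on $\beta$, at most two steps apart.

\paragraph{Shortlex words fellow travel.}
Let $w_1,w_2\in L$ represent adjacent elements. We may assume that
$|w_2|=|w_1|+1$ and $w_2\equiv w_1x$, where $x\in A$. If $w_2=w_1x$ there is
nothing to prove. Otherwise $w_1$ is not a prefix of $w_2$, and we can write
\[
w_1=\alpha w,\qquad w_2=\alpha yw',
\]
where $w$ is nonempty and does not begin with the letter $y$. Since $w_1x$ is
geodesic and $w_2\in L$, the letter $y$ precedes the first letter of $w$. Since
$w_1\in L$, no geodesic for $w$ begins with $y$. Hence $y^{-1}w$ is geodesic. So
is $wx$, whereas $y^{-1}wx\equiv w'$ and $|w'|=|w|$. Thus
\begin{equation}\label{eq:lex}
y^{-1}wx\ \text{ is a detour, and }\ w'\ \text{ is a shortcut of it.}
\end{equation}
By the uniqueness in Theorem~\ref{thm:ladder}, $w'=(y^{-1}wx)^*$. Reading both
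words from the vertex $y$, we see that each vertex of the path $w$ from $1$ is
within $\mu$ of a vertex of the path $yw'$ from $1$. By \eqref{eq:sync}, and
since the endpoints are adjacent, $w_1$ and $w_2$ $2\mu$-fellow travel.

\paragraph{Regularity.}
A finite automaton reading two words $w,w'$ in parallel, with the shorter one
padded, can check that they $2\mu$-fellow travel and represent the same element.
It only has to remember the element $w(i)^{-1}w'(i)$ of the ball of radius
$2\mu$. It can also compare the two words by length or by shortlex order.
Regular languages are closed under projection, so the following sets are
regular:
\begin{align*}
F&=\{w : w\text{ $2\mu$-fellow travels with a shorter word }w'\equiv w\},\\
F'&=\{w : w\text{ $2\mu$-fellow travels with a shortlex smaller word }
w'\equiv w\}.
\end{align*}
By FFTP, the set of geodesics is $A^*\setminus F$. A word in $L$ has no prefix
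in $F'$. A word outside $L$ has a prefix $w_1x\notin L$ with $w_1\in L$ and
$x\in A$. The representative of $w_1x$ in $L$ has length at most $|w_1|+1$ and
$2\mu$-fellow travels with $w_1$, hence also with $w_1x$. So $w_1x\in F'$.
Therefore $L=A^*\setminus F'A^*$. Both languages are regular, and (A) and (B)
are proved.\qed

\section{Proof of (C)}\label{sec:critical}

We first recall the definitions of \cite{HR} in our notation. Let $e$ be a
geodesic word in $H_{ab}$ with $p(e)+n(e)=m$, where $m=m_{ab}<\infty$. It is
\emph{critical} if it has the form $P\xi N$ or $N\xi P$, where $P$ is positive
alternating of length $p(e)$ and $N$ is negative alternating of length $n(e)$.
If one of $P,N$ is empty, the other must be the only alternating subword of
length $m$.

A \emph{$\tau$-move} replaces a critical subword $P\xi N$ by
$\tau(P\xi N)=\bar P\delta(\xi)\bar N$, and likewise for $N\xi P$. If $P$ or $N$
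is empty, its bar has two possible spellings, and one takes the spelling that
changes the letter at that end of the word. As in \eqref{eq:slide}, a
$\tau$-move preserves the element represented. It also preserves length.

A \emph{rightward critical sequence} is a sequence of $\tau$-moves in which each
critical word after the first begins at the last letter of the previous output,
and continues with a letter whose name is outside the previous pair of
generators. A \emph{leftward} sequence is the mirror image. A freely reduced
word is \emph{critically reduced} if it admits neither a rightward sequence that
creates a free cancellation at the right end of its last output, nor a leftward
sequence that makes it lexicographically smaller.

Clearly every word of $L$ is critically reduced. For the converse, we claim
that for any cell $v=zux$ the words $zu$ and $ux$ are critical, with
\begin{equation}\label{eq:tau}
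\tau(zu)=v^*x^{-1},\qquad\tau(ux)=z^{-1}v^*.
\end{equation}
Write $v=P\xi N$ as in Lemma~\ref{lem:cell}, and let $N=N_0x$. Then
$zu=P\xi N_0$ is geodesic and $|P|+|N_0|=m$. So $zu$ is critical, by
Lemma~\ref{lem:MM} and \eqref{eq:inside}. Moreover $\bar N_0=\bar Nx^{-1}$. When
$N_0$ is empty this is the correct spelling, because $u$ does not end in
$x^{-1}$. This proves the first formula, and the second is its mirror image.

In a ladder, the cells $v_i$ and $v_{i+1}$ have only the name of $z_i$ in
common. By Lemma~\ref{lem:cell}, neither the last letter of $u_i$ nor the first
letter of $u_{i+1}$ has that name. So by \eqref{eq:tau} the moves
\[
z_{i-1}u_i\to v_i^*z_i\quad(i=1,\dots,k)
\qquad\text{and}\qquad
u_iz_i^{-1}\to z_{i-1}^{-1}v_i^*\quad(i=k,\dots,1)
\]
form a rightward and a leftward critical sequence respectively.

Now take a freely reduced word outside $L$. If it is not geodesic, it contains a
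detour $v$ with $k\ge1$. The rightward sequence turns $v$ into
$v^*z_kz_k^{-1}$, creating a free cancellation. If it is geodesic, take a prefix
$w_1x\notin L$ with $w_1\in L$. By \eqref{eq:lex}, $w_1$ has a nonempty suffix
$w$ such that $v=y^{-1}wx$ is a detour, where $y$ precedes the first letter of
$w$. The leftward sequence turns $wx$ into the lexicographically smaller word
$yv^*$. In neither case is the word critically reduced. This proves (C).\qed

\end{document}
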